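\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\bf F}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\bigskip}

\begin{document}

\title{Mirror Congruence For Varieties Liftable Modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{0. Introduction}

Many mirrors of Calabi-Yau varieties are resolutions of quotients by
finite groups, and Wan's congruence mirror conjecture [W] leads to the
following question. Let $X_0$ be a projective scheme over the finite
field $\F_q$ of characteristic $p$, and let $G$ be a finite group acting
on it. When do we have
$$\#X_0(\F_{q^k})\equiv \#(X_0/G)(\F_{q^k})\pmod{q^k}
\quad\hbox{for all } k\geq 1\,?$$
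We call this the {\it mirror congruence} for $(X_0,G)$. Fu and Wan [FW]
proved it when $X_0$ and the action lift to a smooth projective scheme
$X$ over $W=W(\F_q)$, all the modules $H^r(X,\Omega^s_{X/W})$ are free,
and $G$ acts trivially on $H^*(X,\cO_X)$.

We show that a lifting to $W_2=W/p^2W$ is enough, and that no freeness
is needed in dimension at most $p$. Throughout, $G$ is a finite group
acting over the base ring, and the subscript $0$ denotes the closed
fiber.

\head{Theorem 0.1.} Let $X$ be a smooth projective $W_2$-scheme of
relative dimension $n$ with an action of $G$ which is trivial on
$H^i(X,\cO_X)$ for all $i$. If $n>p$, suppose also that the map
$H^j(X_0/W)\to H^j(X_0,\cO_{X_0})$ from crystalline cohomology is
surjective for $p\leq j<n$. Then $(X_0,G)$ satisfies the mirror
congruence.

\bigskip
This contains the theorem of [FW], since the freeness assumed there
makes these maps surjective for every $j$. The closest later result is
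due to Berthelot, Bloch and Esnault ([BBE] Corollary 6.12). They need
neither smoothness nor a lifting, but they assume that $\#G$ is prime
to $p$. Our results concern groups of any order. For a smooth lifting
to characteristic zero one can dispense with freeness by using $p$-adic
Hodge theory on the generic fiber, in the manner of [BER] \S2. In
Theorem 0.1 there is no generic fiber. By a theorem of Chatzistamatiou
([C] \S4), when $X_0$ is a smooth variety the quotient in the mirror
congruence may be replaced by any projective resolution of it.

If freeness is kept for the structure sheaf, we can allow arbitrary
singularities and ramified base rings.

\head{Theorem 0.2.} Let $R$ be a noetherian local ring with residue
field $\F_q$ such that the ideal $I=\{a\in R\,|\,pa=0\}$ satisfies
$I^p=0$. Let $X$ be a flat projective $R$-scheme with an action of $G$.
Suppose that all the $H^i(X,\cO_X)$ are free and that $G$ acts trivially
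on them. If $I\neq 0$, suppose also that the maps
$H^i(X,W_r\cO_X)\to H^i(X,\cO_X)$ are surjective for all $i$ and $r$.
Then $(X_0,G)$ satisfies the mirror congruence.

\bigskip
Here $W_r\cO_X$ is the sheaf of Witt vectors of length $r$. One may take
for $R$ the ring of integers of a $p$-adic field of ramification index
$e$, or its quotient of length $m\geq pe/(p-1)$. The surjectivity is
automatic if no two consecutive groups $H^i(X,\cO_X)$ with $i\geq 1$ are
nonzero.

For Calabi-Yau varieties, singular or not, we get a necessary and
sufficient condition as soon as the pair lifts out of characteristic $p$.

\head{Theorem 0.3.} Let $R$ be a noetherian local ring with residue
field $\F_q$ in which $p\neq 0$, and let $X$ be a flat projective
$R$-scheme with an action of $G$. Suppose that for some $n\geq 1$ the
space $H^i(X_0,\cO_{X_0})$ has dimension one for $i=0,n$ and is zero
otherwise. Then $(X_0,G)$ satisfies the mirror congruence if and only if
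$G$ acts trivially on $H^n(X,\cO_X)$ or the Artin-Mazur formal group of
$X_0$ has infinite height.

\head{Corollary 0.4.} Let $R$ be as in Theorem 0.3 and let $n\geq 2$.
Let $f\in R[x_0,\ldots,x_n]$ be a form of degree $n+1$ with nonzero
reduction, defining a hypersurface $X$. Let $G\subset{\rm GL}_{n+1}(R)$
be a finite group with $f(gx)=\det(g)f(x)$ for all $g\in G$. Then
$(X_0,G)$ satisfies the mirror congruence.

\head{Proof.} The scheme $X$ is flat, and
$H^{n-1}(X,\cO_X)\cong Rf\otimes H^n({\bf P}^n_R,\cO(-n-1))$. The group
acts on the two factors by $\det$ and $\det^{-1}$. Apply Theorem 0.3.

\bigskip
For instance, this applies to every Dwork hypersurface
$\sum x_i^{n+1}+\lambda\prod x_i=0$ in every characteristic, with the
diagonal group of [FW] enlarged by the even permutations.

A lifting modulo $p^2$ also gives congruences modulo higher powers of
$q$. Here it suffices to know the action on the Hodge cohomology of the
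closed fiber.

\head{Theorem 0.5.} Let $X$ be a smooth projective $W_2$-scheme of
relative dimension $n$ with an action of $G$, and let $\kappa\geq 1$ be
an integer. Suppose that $G$ acts trivially on $H^i(X_0,\Omega^s_{X_0})$
for all $i$ and all $s<\kappa$, and that one of the following holds:

(a) $p\geq\max(n,5)$;

(b) $p>\max(\kappa,2)$, the crystalline cohomology of $X_0$ is torsion
free, and its Hodge spectral sequence degenerates at $E_1$.

\noindent Then for all $k\geq 1$ we have
$$\#X_0(\F_{q^k})\equiv \#(X_0/G)(\F_{q^k})\pmod{q^{\kappa k}}.$$

\bigskip
One would like to omit the condition for $n>p$ in Theorem 0.1. This is
impossible, and so are three other natural simplifications.

\head{Theorem 0.6.} The mirror congruence fails for some pair of each of
the following kinds, with $G$ of order $p$.

(a) For every $p$: $X_0$ is a smooth Calabi-Yau hypersurface of
dimension less than $p$, and $G$ acts trivially on $H^*(X_0,\cO_{X_0})$.

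(b) For $p=2$: $X$ is smooth and projective over $W_2$ of relative
dimension $7$, and $G$ acts trivially on $H^*(X,\cO_X)$.

(c) For every $p$: $X$ is flat and projective over $W$, and $G$ acts
trivially on $H^*(X,\cO_X)$.

(d) For $p=2$: $X$ is an abelian surface over a ring $R$ with $p\neq0$,
and all hypotheses of Theorem 0.2 hold except $I^p=0$.

\bigskip
We do not know whether the condition for $n>p$ in Theorem 0.1 is needed
when $p$ is odd, or when $p=2$ and $3\leq n\leq 6$.

The passage from slopes to congruences is taken from [FW] and [BBE].
Lemma 1.2 is a form of the strictness property of Fontaine-Laffaille
theory [FL], which we obtain from Deligne-Illusie [DI]. The action of
automorphisms on the Artin-Mazur group, used for Theorem 0.3, is a
familiar tool for K3 surfaces; see [J]. Example (b) builds on Petrov's
discovery [P] that the equivariant Hodge spectral sequence of a liftable
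group action on a power of a supersingular elliptic curve need not
degenerate. We prove directly the statement of this kind that we need.

\sect{1. Proof of the Theorems}

Let $K={\rm Frac}\,W$. For $X_0$ smooth and projective, put
$H^i=H^i(X_0/W)$, $D^i=H^i\otimes_WK$ and $H^i_\dR=H^i_\dR(X_0/\F_q)$.
Let $\varphi$ be the absolute Frobenius on $D^i$ and let $F$ be the
$q$-th power Frobenius. The part of $D^i$ of slopes less than $1$ is
$H^i(X_0,W\cO)_K$ ([BBE] (1.1)), so it vanishes for $i>\dim X_0$.

We write $c_d(T)$ for the $d$-th cyclotomic polynomial. For $d>1$, the
integer $c_d(1)$ equals $p$ if $d$ is a power of $p$, and is prime to
$p$ otherwise. When an element $g\in G$ has been fixed, we put
$\gamma=g-1$.

\head{Lemma 1.1.} Let $X_0$ be a projective $\F_q$-scheme with an action
of $G$.

(i) If $G$ acts trivially on all $H^i(X_0,W\cO)_K$, the mirror
congruence holds. If it acts nontrivially for exactly one $i$, the
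mirror congruence fails.

(ii) Suppose $X_0$ is smooth. The congruence holds modulo $q^{\kappa k}$
for all $k$ if and only if $G$ acts trivially on the part of every $D^i$
of slopes less than $\kappa$.

\head{Proof.} Write
$$\delta_k(X_0)=\#X_0(\F_{q^k})-\#(X_0/G)(\F_{q^k})=\sum_j n_j\alpha_j^k$$
with distinct nonzero $\alpha_j$ and nonzero integers $n_j$. The series
$\sum\delta_kT^k$ has its poles at the $\alpha_j^{-1}$. Considering its
$p$-adic radius of convergence, we see that $q^{\kappa k}$ divides
$\delta_k$ for all $k$ if and only if ${\rm ord}_q\,\alpha_j\geq\kappa$
for all $j$.

By [BBE] Corollary 1.3, the factor of slopes less than $1$ of the zeta
function of a proper scheme is the alternating product of the
characteristic polynomials of $F$ on its groups $H^i(W\cO)_K$. The
quotient map $\pi$ is finite and $W\cO_{X_0/G}=(\pi_*W\cO_{X_0})^G$, so
$H^i(X_0/G,W\cO)_K=H^i(X_0,W\cO)_K^G$. This gives (i).

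In the smooth case, Lemmas 1.1 and 1.3 of [FW] give
$\delta_k=\sum(-1)^i{\rm Tr}(F^k,D^i/(D^i)^G)$. The eigenvalues on $D^i$
have weight $i$ by [KM], so different degrees do not cancel. This gives
(ii).

\head{Lemma 1.2.} Let $X$ be a smooth projective $W_2$-scheme with an
action of $G$. Let $j<p$ and $\kappa\geq 1$.

(i) The map $H^j_\dR\to H^j(\Omega_{X_0}^{<\kappa})$ is surjective, and
$H^{j+1}(\Omega_{X_0}^{\geq\kappa})\to H^{j+1}_\dR$ is injective.

(ii) If $\nu\in\Z[G]$ kills $H^{j-s}(\Omega^s_{X_0})$ for $s<\kappa$,
then $\nu H^j_\dR=\nu\,{\rm Fil}^\kappa H^j_\dR$.

\head{Proof.} By [DI] Th\'eor\`eme 2.1, the lifting determines a
decomposition
$\tau_{<p}\Omega^\bullet_{X_0}\cong\bigoplus_{s<p}\Omega^s_{X_0}[-s]$ in
the derived category of abelian sheaves. Being canonical, it commutes
with the automorphisms of $X$. Hence
$H^j_\dR\cong\bigoplus_sH^{j-s}(\Omega^s_{X_0})$ as $\Z[G]$-modules.
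Counting elements shows that no nonzero differential of the Hodge
spectral sequence enters or leaves total degree $j$. This proves (i).
The image of a filtered endomorphism is at least as large as the image
of the associated graded map. So
$$\#\,\nu H^j_\dR=\prod_{s\geq\kappa}\#\,\nu H^{j-s}(\Omega^s_{X_0})
\leq\#\,\nu\,{\rm Fil}^\kappa H^j_\dR,$$
which proves (ii).

\bigskip
Now let $X$ be as in Theorem 0.1. Embed it equivariantly in
$P=\prod_{g\in G}{\bf P}^N_W$, where $G$ permutes the factors. The
standard lifting of Frobenius to $P$ commutes with $G$. Let $\cK$ be the
de Rham complex of $P$ with coefficients in the $p$-adically completed
divided power envelope of $X_0$. It is a $G$-equivariant complex without
$p$-torsion, with a Frobenius $\varphi$. We have $H^i(\cK)=H^i$ and
$H^i(\cK/p)=H^i_\dR$ ([BO] \S7).

The divided powers on $p\cO_X$ give a surjection
$\tilde\theta:\cK\to\cO_X$. Let $\theta:\cK\to\cO_{X_0}$ be its
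reduction and put $\cN=\ker\theta$. Then $\varphi(\cN)\subset p\cK$, so
we have a map $\varphi_1=\varphi/p:\cN\to\cK$. Consider the following
exact sequences, with connecting maps named on the right:
\begin{align}
&0\to\cN\stackrel{\iota}\to\cK\stackrel{\theta}\to\cO_{X_0}\to0,
 &&\partial,\\
&0\to\cK\stackrel{p}\to\cK\to\cK/p\to0, &&\beta,\\
&0\to\cO_{X_0}\stackrel{p}\to\cO_X\to\cO_{X_0}\to0, &&\beta_0,\\
&0\to\cN\stackrel{p\iota}\to\cK\to\cK/p\cN\to0, &&\partial'.
\end{align}
The map $\tilde\theta$ sends both (1) and (2) to (3). Thus
$\beta_0=\lambda\partial$ for an equivariant map
$\lambda:H^i(\cN)\to H^i(\cO_{X_0})$, and $\theta\beta(y)=\beta_0(b)$ if
$y\in H^j_\dR$ lifts $b\in H^j(\cO_{X_0})$. Multiplication by $p$ on
$\cK$ sends (1) to (4).

\head{Lemma 1.3.} Under the hypotheses of Theorem 0.1, let $g\in G$,
$d>1$ and $\nu=c_d(g)$. Then $\nu$ is zero on $H^*(\cO_{X_0})$ if $d$ is
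a power of $p$, and is bijective otherwise.

\head{Proof.} Since $c_{p^s}(T)\equiv(T-1)^{p^{s-1}(p-1)}$ modulo $p$,
it suffices to show that $\gamma^2=0$ on $H^j(\cO_{X_0})$, and that
$\gamma=0$ there if $p=2$. We know that $\gamma$ kills the image of
$H^j(\cO_X)$. For $j\geq p$ this image is everything, by hypothesis if
$j<n$ and for dimension reasons if $j\geq n$.

Let $j<p$ and $a\in H^j(\cO_{X_0})$. The class $pa\in H^j(\cO_X)$ is
invariant, so $\gamma a=\beta_0(b)$ for some $b$. By Lemma 1.2, $b$
lifts to $y\in H^{j-1}_\dR$. Then $\gamma a=\theta\beta(y)$ comes from
$H^j(\cO_X)$, so $\gamma^2a=0$. If $p=2$, then $j\leq1$. In that case
$\beta_0(b)=0$, because the \'etale algebra $H^0(\cO_{X_0})$ lifts to
$X$.

\head{Lemma 1.4.} With the same notation, let $i\leq n$ and let
$x\in H^i$ satisfy $\nu x=0$. Then there is $z\in H^i(\cN)$ such that
$\nu z=0$ and $x-\iota z$ is torsion.

\head{Proof.} Put $j=i-1$. Suppose first that $d$ is not a power of $p$.
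By Lemma 1.3 we have $\theta x=0$, so $x=\iota z$. Then $\nu z$ lies in
the image of $\partial$, so $\nu z=\partial(\nu a)$ for some $a$.
Replace $z$ by $z-\partial a$.

From now on $d$ is a power of $p$, so $\nu$ acts on $H^*(\cO_X)$ as $p$.
Then $p\tilde\theta(x)=0$. By (3), this means that
$\theta(x)=\beta_0(b)$ for some $b\in H^j(\cO_{X_0})$. If $j\geq p$,
then $\partial$ and $\beta_0$ vanish on $H^j(\cO_{X_0})$ by hypothesis.
So $x=\iota z$ for a unique $z$, and $\nu z=0$.

Suppose $j<p$. By Lemma 1.2 with $\kappa=1$ and Lemma 1.3, every class
in $H^j(\cO_{X_0})$ lifts to a class in $H^j_\dR$ killed by $\nu$. Let
$y$ be such a lift of $b$. The class $\beta(y)$ is torsion, is killed by
$\nu$, and has the same image as $x$ under $\theta$. After subtracting
it from $x$, we have $x=\iota z$. Then $\nu z=\partial a$ for some
$a\in H^j(\cO_{X_0})$, and Lemma 1.3 gives
$$\beta_0(a)=\lambda(\nu z)=\nu\lambda(z)=0.$$
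So $a$ lifts to $\tilde a\in H^j(\cO_X)$. It also lifts to a class
$y'\in H^j_\dR$ with $\nu y'=0$.

Since $p\cN=p\cK\cap\ker\tilde\theta$, the sequence
$$0\to\cK/p\cN\to\cK/p\oplus\cO_X\to\cO_{X_0}\to0$$
is exact. By Lemma 1.2 (i) in degree $j-1$, it identifies
$H^j(\cK/p\cN)$ with the fiber product of $H^j_\dR$ and $H^j(\cO_X)$
over $H^j(\cO_{X_0})$. Let $w=(y',\tilde a)$. Then
$\nu w=(0,p\tilde a)$, which is the image of $a$ under the map from (1)
to (4). Therefore $\nu\partial'w=\partial a=\nu z$. As
$p\iota\partial'w=0$, the class $z-\partial'w$ has the required
properties.

\bigskip
We can now prove Theorem 0.1. Let $i\leq n$, and let $L$ be the image in
$D^i$ of the kernel of $\nu=c_d(g)$ on $H^i$, where $d>1$. It is a
lattice in the kernel of $\nu$ on $D^i$. For $x$ and $z$ as in Lemma
1.4, we have $\varphi(x)=p\varphi_1(z)$ in $D^i$, and
$\nu\varphi_1(z)=0$ in $H^i$. Hence $\varphi(L)\subset pL$, and the
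kernel of $\nu$ has slopes at least $1$. Now $D^i$ is the direct sum of
the kernels of $c_d(g)$, where $d$ runs over the divisors of the order
of $g$. So $g$ is the identity on the part of slopes less than $1$, and
Lemma 1.1 applies.

\bigskip
Next we prove Theorem 0.2. Put $M^i_r=H^i(X,W_r\cO_X)$. We first claim
that the sequences
\begin{equation}
0\to M^i_{r-1}\stackrel{V}\to M^i_r\to M^i_1\to0
\end{equation}
are exact. For $I\neq0$ this is our hypothesis. Let $I=0$. For a section
$a$ of $\cO_X$ there is a unique Witt vector with ghost components
$(pa,0,\ldots,0)$: solving recursively gives Witt components in
$p\cO_X$. It depends additively on $a$. So the connecting map
$M^i_1\to M^{i+1}_{r-1}$ is killed by $p$. By induction on $r$, all
$M^i_r$ are without $p$-torsion and (5) is exact.

By flatness and freeness, $H^i(X,\cO_X\otimes N)=M^i_1\otimes N$ for
every $R$-module $N$. In particular $H^i(X,I\cO_X)$ is the kernel of $p$
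on $M_1^i$. Also $M^i_r\to H^i(X_0,W_r\cO)$ is surjective for $r=1$, and
hence for all $r$ by (5). Since $I^p=0$, the Teichm\"uller map
$t:I\cO_X\to W_r\cO_X$ is additive. It commutes with $G$, and its image
maps to zero in $W_r\cO_{X_0}$.

Let $g\in G$ have order $m$, let $d>1$ divide $m$, and put $\nu=c_d(g)$.
We show by induction on $r$ that every $x\in M^i_r$ with $\nu x=0$ maps
to zero in $H^i(X_0,W_r\cO)$. The image $x_1\in M^i_1$ of $x$ is killed
by $c_d(1)$, so it lies in $H^i(X,I\cO_X)$. Moreover
$\nu t(x_1)=t(\nu x_1)=0$. By (5), we have $x-t(x_1)=Vy$ with $\nu y=0$,
and the induction hypothesis applies to $y$.

It follows that the polynomial $(T^m-1)/c_d(T)$, evaluated at $g$, kills
$H^i(X_0,W_r\cO)$ for every $r$. It therefore kills the limit
$H^i(X_0,W\cO)$. So no primitive $d$-th root of unity is an eigenvalue
of $g$ on $H^i(X_0,W\cO)_K$. Thus $g$ acts trivially, and Lemma 1.1
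gives Theorem 0.2.

\bigskip
We turn to Theorem 0.3. A minimal free complex representing
$R\Gamma(X,\cO_X)$ has one copy of $R$ in each of the degrees $0$ and
$n$. Its differential is zero because $1$ is a global section. So
$M^n_1$ is free of rank one, and (5) is exact for $i=n$. Hence
$\varprojlim M^n_r$ is the Cartier module of a one-dimensional formal
Lie group $\Phi$ over $R$, the group of [AM]. It carries an action of
$G$, its Lie algebra is $M_1^n$, and $\Phi_0$ has Cartier module
$H^n(X_0,W\cO)$.

By Lemma 1.1, the mirror congruence holds if and only if $G$ acts
trivially on $H^n(X_0,W\cO)_K$. This space is zero if $\Phi_0$ has
infinite height. Suppose the height is finite. Then
${\rm End}(\Phi_0)$ has no zero divisors and acts faithfully on this
space. The map ${\rm End}(\Phi)\to{\rm End}(\Phi_0)$ is injective, by
the rigidity of $p$-divisible groups ([K] Lemma 1.1.3) over the artinian
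quotients of $R$. If $g$ is trivial on $\Phi_0$, it is therefore trivial
on $\Phi$ and on $M^n_1$. If it is not, then $c_d(g)=0$ in
${\rm End}(\Phi)$ for some $d>1$. As $c_d(1)\neq0$ in $R$, the element
$g$ then acts nontrivially on $M^n_1$. This proves Theorem 0.3.

\bigskip
Finally we prove Theorem 0.5. Let $\cN^s$ be the Nygaard filtration of
the de Rham-Witt complex $W\Omega^\bullet_{X_0}$. Let
$\iota,\varphi_s:\cN^s\to W\Omega^\bullet_{X_0}$ be the inclusion and
$\varphi/p^s$. By [BMS] Lemmas 8.2 and 8.3, the maps $\varphi_s$ and
$\iota$ respectively induce quasi-isomorphisms
$$\cN^s/\cN^{s+1}\to\tau_{\leq s}\Omega^\bullet_{X_0},\qquad
\cN^s/p\cN^{s-1}\to\Omega^{\geq s}_{X_0}.$$
Assume for now that $\kappa<p$, and fix $g\in G$. Put
$B^i=H^i(\cN^\kappa)$ and $\bar B^i=H^i(\cN^\kappa/p)$. The module $B^i$
is finitely generated, and $B^i\otimes K=D^i$. The exact sequence
$$0\to\cN^{\kappa-1}/\cN^\kappa\stackrel{p}\to\cN^\kappa/p\to
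\cN^\kappa/p\cN^{\kappa-1}\to0$$
gives maps $H^i(\tau_{<\kappa}\Omega^\bullet)\to\bar B^i\to
H^i(\Omega^{\geq\kappa})$. The first of these, followed by
$\varphi_\kappa$, is the natural map to
$H^i(\tau_{\leq\kappa}\Omega^\bullet)$. This has an equivariant
retraction by [DI]. So
$\bar B^i\cong H^i(\tau_{<\kappa}\Omega^\bullet)\oplus
H^i(\Omega^{\geq\kappa})$ as $\Z[G]$-modules. By [DI] again, $G$ acts
trivially on the first summand. Lemma 1.2 now shows that
\begin{equation}
\iota:\gamma\bar B^i\to\gamma H^i_\dR
\end{equation}
is injective for $i\leq p$ and surjective for $i<p$. In case (b) it is
injective for all $i$.

Fix $i$, with $i\leq n$ in case (a). Let $\Lambda$ be the group of
sequences $y=(y_0,y_1,\ldots)$ in $B^i$ which tend to zero and satisfy
$\iota y_r=\varphi_\kappa y_{r+1}$. Let $L\subset D^i$ be the set of the
elements $\iota y_0$. It is a finitely generated $\Z_p$-module stable
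under $G$. The space $L[1/p]$ contains every $x$ in the part of slopes
less than $\kappa$. Indeed, $(p^\kappa\varphi^{-1})^rx$ tends to zero.
A multiple of this sequence lifts to a sequence in $B^i$ tending to
zero. The lift satisfies the relations up to torsion, so a further
multiple lies in $\Lambda$.

Let $y\in\Lambda$. The image of $\gamma y_r$ in $\bar B^i$ is zero for
large $r$. By the injectivity of (6) and descending induction, it is
zero for all $r$. So $\gamma y_r=pz_r$ with $z_r\to0$. The classes
$e_r=\iota z_r-\varphi_\kappa z_{r+1}\in H^i$ are killed by $p$ and
vanish for large $r$. In case (b) they all vanish, and we get
$\gamma L\subset pL$.

In case (a), write $e_r=\beta(s_r)$, where $\beta$ is the Bockstein map
and $s_r\in H^{i-1}_\dR$ is zero for large $r$. By the surjectivity of
(6) in degree $i-1$ and descending induction, there are
$w_r\in\gamma\bar B^{i-1}$, zero for large $r$, with
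$\iota w_r=\gamma s_r+\varphi_\kappa w_{r+1}$. Then
$(\gamma z_r-\beta w_r)_r$ lies in $\Lambda$, and $p$ times it is
$\gamma^2y$. So $\gamma^2L\subset pL$.

A root of unity $\zeta\neq1$ has ${\rm ord}_p(\zeta-1)\leq1/(p-1)$. So
in both cases $g$ is the identity on $L$. Thus $D^i/(D^i)^G$ has slopes
at least $\kappa$. With Lemma 1.1, this settles case (b).

In case (a), apply the hard Lefschetz theorem [KM] for an invariant
ample class. It extends the bound on the slopes to $i>n$. Together with
Poincar\'e duality, it also shows that the slopes of $D^i/(D^i)^G$ are
symmetric about $i/2$. If $\kappa\geq p$, we use the result for $p-1$.
For $i\leq n$ the slopes are then at least $p-1>i/2$, so $G$ acts
trivially on these $D^i$, and hence on all $D^i$. Lemma 1.1 completes
the proof of Theorem 0.5.

\sect{2. Construction of the Counterexamples}

In this section we prove Theorem 0.6.

\head{Proof of (a).} For $p=2$, take the elliptic curve $y^2+y=x^3$ over
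$\F_2$ with $G=\{\pm1\}$. It has $9$ points over $\F_{16}$, and the
quotient has $17$.

For odd $p$, put $r=p-2$ and let $X_0\subset{\bf P}^{p-1}_{\F_p}$ be
given by
$$y^p-x_0^{p-1}y=x_0\sum_{i=1}^rx_i^{p-1}+\sum_{i=2}^rx_{i-1}x_i^{p-1}.$$
At a singular point, the derivative in $y$ gives $x_0=0$. The
derivatives in $x_1,\ldots,x_{r-1}$ then give $x_2=\cdots=x_r=0$, the
derivative in $x_0$ gives $x_1=0$, and the equation gives $y=0$. So
$X_0$ is smooth. Let $g$ send $y$ to $y+x_0$. It has order $p$, so it
acts trivially on the spaces $H^i(X_0,\cO)$, which have dimension at
most one.

Let $f$ be the right side of the equation with $x_0=1$, and let $\zeta$
be a primitive $p$-th root of unity. Let $N_a$ be the number of
geometric fixed points of $g^{-a}F$. The points with $x_0=0$ contribute
equally to all $N_a$, so
$$\frac1p\sum_{a\in\F_p}\zeta^aN_a=\sum_{x\in\F_p^r}\zeta^{f(x)}
=\sum_m(\zeta-1)^m\sum_x\binom{f(x)}{m},$$
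where $f(x)$ is taken in $\{0,\ldots,p-1\}$. By [FW] Lemma 1.1, the left
side is the alternating trace of $F$ on an eigenspace of $g$ with
eigenvalue different from $1$. If the mirror congruence held, it would
be divisible by $p$, by Lemma 1.1.

A monomial has nonzero sum over $\F_p^r$ only if all its exponents are
positive multiples of $p-1$. In $f^m$ with $m\leq r$, this excludes
every term involving a factor $x_{i-1}x_i^{p-1}$. So $\sum_xf(x)^m$ is
zero in $\F_p$ for $m<r$ and equals $(-1)^rr!$ for $m=r$. The sum above
therefore has valuation $r/(p-1)<1$, and the congruence fails.

\bigskip
For (b), let $p=2$ and let $q$ be a power of $4$, to be enlarged below.
Let $E$ be the elliptic curve $y^2+y=x^3$ over $W$, and let $\mu$ be
generated by an automorphism $\omega$ of $E$ of order $3$. Let
$\zeta\in W$ be its eigenvalue on $H^1(E,\cO)$. We say that a class has
{\it weight} $w\in\Z/3$ if $\omega$ multiplies it by $\zeta^w$. For the
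diagonal action on $A=E^2$, the group $H^w(A,\cO)$ has weight $w$. The
matrices
$${\bf i}=\begin{pmatrix}1&1\\-2&-1\end{pmatrix},\qquad
{\bf j}=\begin{pmatrix}1&-\omega\\2\bar\omega&-1\end{pmatrix}$$
generate a quaternion group $Q\subset{\rm SL}_2(\Z[\omega])$ of order
$8$, which acts on $A$ and commutes with $\mu$. Let $\xi$ be a nonzero
translation invariant vector field on the first factor of $A_0$. It is
fixed by $Q$, and it raises weights by one. We write $H^*_Q$ for
equivariant cohomology. For $w=0,1,2$, the part of $H^*_Q(A_0,\cO)$ of
weight $w$ is $H^{*-w}(Q,H^w(A_0,\cO))$.

\head{Lemma 2.1.} There are a homomorphism $\tau:Q\to\F_q$ with
$\tau({\bf i})\neq0$ and a class $\alpha\in H^2_Q(A_0,\cO)$ of weight
$2$ such that $\xi(\alpha)$ is the cup square $\tau^2\in H^2(Q,\F_q)$.

\head{Proof.} Let $\phi$ be the endomorphism $(x,y)\mapsto(x^2,y^2)$ of
$E_0$. We have $\phi^2=-2$ and $\phi\omega=\bar\omega\phi$. Consider the
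isogeny $\pi=\phi\times1:A_0\to A_1=E_0^2$. Every $h\in Q$ has the form
$\left(\begin{smallmatrix}a&b\\2b'&d\end{smallmatrix}\right)$ with
$a\equiv d\equiv1$ and $b'\equiv\bar b$ modulo $2$. So $\pi$ is
equivariant if $h$ acts on $A_1$ by
$$\begin{pmatrix}\bar a&\bar b\phi\\-b'\phi&d\end{pmatrix}\equiv
\begin{pmatrix}1&\bar b\phi\\ \bar b\phi&1\end{pmatrix}\pmod 2.$$

Let $\tilde v\in H^1(E_0,W_2\cO)$ lift a generator $v$ of
$H^1(E_0,\cO)$. Since $E_0$ is supersingular, $2\tilde v=0$ and
$\phi^*\tilde v$ is a nonzero element of $VH^1(E_0,\cO)$. Define $\tau$
by $(\bar b\phi)^*\tilde v=V(\tau(h)v)$. It is a homomorphism, and
$\tau({\bf i})\neq0$. With subscripts denoting pullback from the two
factors of $A_1$, we have
$$h^*\tilde v_1=\tilde v_1+V(\tau(h)v_2),\qquad
h^*\tilde v_2=\tilde v_2+V(\tau(h)v_1).$$
Regard $v_1,v_2$ as classes in $H^1_Q(A_1,\cO)$ vanishing at the origin.
These formulas say that the connecting map of
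$0\to\cO\to W_2\cO\to\cO\to0$ sends $v_1$ to $\tau v_2$ and $v_2$ to
$\tau v_1$. On classes of degree one this connecting map is the cup
square, because $[a]+[b]-[a+b]=V(ab)$ in $W_2\cO$ in characteristic $2$.
So $v_1^2=\tau v_2$ and $v_2^2=\tau v_1$, whence
$$v_1(v_1v_2+\tau^2)=0.$$

As $\xi^2=0$, we have an equivariant exact sequence
$$0\to\cO_{A_1}\to\pi_*\cO_{A_0}\stackrel{\xi}\to\cO_{A_1}\to0.$$
The underlying extension comes from the first factor. It splits
equivariantly at the origin, since $Q$ acts trivially on $\ker\pi$. So
its class is a multiple of $v_1$. Hence $\pi^*(v_1v_2+\tau^2)$ equals
$\xi(\alpha')$ for some $\alpha'\in H^2_Q(A_0,\cO)$. The component of
weight $0$ of $\xi(\alpha')$ is its restriction to the origin, namely
$\tau^2$. Take for $\alpha$ the component of weight $2$ of $\alpha'$.

\head{Proof of (b).} All schemes over $W$ in this proof are reduced
modulo $4$.

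{\it The base.} Let $E'$ be the canonical lifting of an ordinary
elliptic curve. After enlarging $q$, it has points $P$ and $P'$ of
orders $4$ and $3$ whose reductions have the same orders. The
automorphisms
\begin{align*}
s_1(u)&=(u_1+P,\,u_2,\,u_3),\\
s_2(u)&=(-u_1,\,u_2+P,\,u_3),\\
s_3(u)&=(-u_1,\,-u_2,\,u_3+P)
\end{align*}
of $E'^3$ generate a group $\Pi$ of order $64$ acting freely. Its
relations are $s_i^4=1$ and $s_js_is_j^{-1}=s_i^{-1}$ for $i<j$. Put
$S=E'^3/\Pi$ and $H=H^*(S_0,\cO)$.

Let $t_1,t_2,t_3\in H^1(\Pi,\F_2)$ be dual to the $s_i$, and use the
same letters for their images in $H$. The variety $S_0$ is a tower of
three fibrations with fiber $E'_0/\langle P\rangle$, and $t_i$ generates
$H^1(\cO)$ of the $i$-th fiber. So the square-free monomials in the
$t_i$ form a basis of $H$.

For a character $\chi:\Pi\to\F_2$, the Bockstein map for $\Z/4$ twisted
by $(-1)^\chi$ is ${\rm Sq}^1+\chi$. The translation part of the action
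on $u_i$ lifts $t_i$ to a cocycle with such twisted coefficients. Hence
$$t_1^2=t_1t_2+t_1t_3,\qquad t_2^2=t_2t_3,\qquad t_3^2=0.$$
Let ${\cal L}$ be the line bundle on $S$ given by $(-1)^{t_2}$. The
Bockstein maps of $\cO_S$ and ${\cal L}$ are the $\F_q$-linear maps
$\beta_1={\rm Sq}^1$ and $\beta_2={\rm Sq}^1+t_2$ on $H$. From the
relations we find the following bases:
$$\begin{array}{c|c|c}
&\hbox{image}&\hbox{cohomology}\\ \hline
\beta_1&t_2t_3,\ t_1t_2+t_1t_3,\ t_1t_2t_3&1,\ t_3\\
\beta_2&t_2,\ t_1t_3,\ t_2t_3&t_1t_2,\ t_1t_2t_3
\end{array}$$
Map $\Pi$ to $Q$ by sending $s_1,s_2,s_3$ to
${\bf i},{\bf j},{\bf ij}$. In $H$ we then have
$$\tau^2=\tau({\bf i})^2(t_1t_2+t_1t_3)+\tau({\bf j})^2t_2t_3,\qquad
t_2\tau^2=0.$$
It follows that multiplication by $\tau^2$ is a quasi-isomorphism
\begin{equation}
(H,\beta_1)\to(H,\beta_2).
\end{equation}

{\it A first lifting.} Let $C$ be the smooth curve of genus two given by
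$y^2+(x^3+1)y=1$. Its reduction is a double cover of the line with three
branch points, so it is ordinary. Let $\omega$ act by $x\mapsto\zeta x$.
Then $H^1(C,\cO)$ has weights $1$ and $2$. Let $\Pi$ act on $C$ through
$t_2$ and the hyperelliptic involution, and on $A$ through $Q$. Put
$$Z'=(E'^3\times A\times C)/\Pi,$$
with projection $f:Z'\to S$ and closed fiber $Z_0$.

The curve $E'$ acts on $Z'$ by translating $u_3$. It acts trivially on
the cohomology of $\cO_{Z'}$ and $\cO_{Z_0}$, by the K\"unneth formula.
Let $\omega$ act on $Z'$ through $A$, through $C$, and by translation by
$P'$. This action of $\mu$ is free.

Decompose $Rf_*\cO_{Z'}$ by the separate weights on $A$ and $C$. Each
summand is a vector bundle placed in a single degree. The summands of
total weight $2$ are
$$\cO_S[-2],\qquad{\cal L}[-1],\qquad{\cal V}\otimes{\cal L}[-2],$$
of weights $(2,0)$, $(0,2)$ and $(1,1)$, where ${\cal V}$ is associated
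with $H^1(A,\cO)$. Accordingly, the part of weight $2$ of $H^*(Z_0,\cO)$
is
$$H\alpha\oplus H\eta\oplus H'.$$
Here $\eta\in H^1(Z_0,\cO)$ is a nonzero class of weight $(0,2)$. The
class $\alpha$ generates the first summand because it is nonzero in
$H^2(A_0,\cO)$, as $\tau^2\neq0$. The Bockstein map $\beta'$ of $Z'$
preserves the three summands and acts on the first two by $\beta_1$ and
$\beta_2$.

Multiplication by $2$ on $H^*(Z',\cO)$ is reduction followed by the
first map of (3). So a summand of this cohomology is killed by $2$ if
and only if $\ker\beta'\subset{\rm im}\,\beta'$ on the corresponding
summand for $Z_0$. The element $s_3^2$ acts as $-1$ on $A$ and
translates $u_3$. Hence the automorphism $-1$ of $A$ acts trivially on
$H^*(Z',\cO)$. It acts by $-1$ on the third summand. So
$\ker\beta'\subset{\rm im}\,\beta'$ on $H'$.

{\it A second lifting.} The class $\eta\xi\in H^1(Z_0,T_{Z_0})$ has
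weight $0$, so it descends to $Z_0/\mu$. Change the lifting $Z'/\mu$ by
this class, and let $Z$ be the \'etale $\mu$-cover of the new lifting
with closed fiber $Z_0$. It is projective, since the square of any line
bundle on $Z_0$ lifts. Its Bockstein map is
$$\beta(x)=\beta'(x)+\eta\,\xi(x),$$
as one sees by changing the gluing maps of an affine covering.

The operator $\xi$ is $\cO_{S_0}$-linear and raises the weight on $A$ by
one. It sends each of the second and third summands to a summand placed
in the next higher degree. Such a morphism in the derived category is
zero. So Lemma 2.1 gives $\beta=\beta'$ on $H\eta\oplus H'$, and
$$\beta(h\alpha)=\beta_1(h)\alpha+\tau^2h\eta\qquad(h\in H).$$
Thus $H\alpha\oplus H\eta$ is the cone of (7) and is acyclic. By the
criterion above, applied to $Z$, the part of weight $2$ of $H^*(Z,\cO)$
is killed by $2$.

{\it The example.} Put $X=(Z\times E)/\mu$, and let $G=\{\pm1\}$ act
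through $E$. Then $X$ is smooth and projective of relative dimension
$7$. With subscripts denoting weights, we have
$$H^i(X,\cO_X)=H^i(Z,\cO)_{(0)}\oplus
\bigl(H^{i-1}(Z,\cO)_{(2)}\otimes H^1(E,\cO)\bigr).$$
The involution acts by $1$ on the first term and by $-1$ on the second,
which is killed by $2$. So $G$ acts trivially.

On the other hand, the rational crystalline cohomology of $X_0$ is the
$(\Pi\times\mu)$-invariant part of that of
$(E'^3\times A\times C\times E)_0$. Take the parts of slope $0$ of $H^1$
of the first two factors $E'_0$ and of $C_0$, and tensor them with $H^1$
of $E_0$. This space is fixed by $\Pi$ and has slope $1/2$. It has
nonzero $\mu$-invariants, and the involution acts on it by $-1$. By
Lemma 1.1 (ii), the mirror congruence fails.

\head{Proof of (c).} Let $Y_0$ be the variety of (a), of dimension $m$.
Embed it equivariantly in $P=\prod_{g\in G}{\bf P}^N_W$. Let $X$ be the
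finite $P$-scheme defined by the exact sequence
$$0\to\cO_X\to\cO_P\times\cO_P\to\cO_{Y_0}\to0,$$
where the last map is the difference of the restrictions. It is flat
over $W$. Its only nonzero cohomology groups are
$H^0(X,\cO_X)\subset W^2$ and $H^{m+1}(X,\cO_X)=H^m(Y_0,\cO)$, and $G$
acts trivially on both. The geometric points of $X_0$ are those of two
copies of $P_0$ glued along $Y_0$. So
$\delta_k(X_0)=2\delta_k(P_0)-\delta_k(Y_0)$. The mirror congruence
holds for $P_0$ by Lemma 1.1 and fails for $Y_0$. Hence it fails for
$X_0$.

\head{Proof of (d).} Let $q=4$, and let $\Sigma=W[u]/(u^5)$ with
Frobenius $u\mapsto u^2$. Put $e=2-u^4$ and $R=\Sigma/e\Sigma$. Then
$2\neq0$ in $R$. On the free $\Sigma$-module $M$ with basis
$x_1,y_1,x_2,y_2$, define a semilinear map $\varphi$ and a linear
involution $g$ by
\begin{align*}
\varphi x_1&=ex_2-uy_2,& gx_1&=-x_1,\\
\varphi y_1&=y_2-u^4x_2,& gy_1&=y_1+u^2x_1,\\
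\varphi x_2&=x_1+u^2y_1,& gx_2&=-x_2+uy_2,\\
\varphi y_2&=u^2x_1+2y_1,& gy_2&=y_2.
\end{align*}
Substitution shows that $g\varphi=\varphi g$. It also shows that $g-1$
sends the four vectors in the left column to $e(uy_2-2x_2)$, $eu^4x_2$,
$-ex_1$ and $0$. Let $M'$ be the span of that column. Each of the two
blocks of $\varphi$ has determinant $e$ and a unit entry. So
$eM\subset M'$, and $M'/eM$ is free of rank two over $R$, with trivial
action of $g$.

The quadruple $(M',eM,\varphi,\varphi_1)$ with
$\varphi_1(ex)=\varphi(x)$ is a window in the sense of [L]. Base change
along $\Sigma\to W(R)$, $u\mapsto[u]$, makes it a display over $R$. Its
closed fiber is the sum of two Dieudonn\'e modules of rank two with
$\varphi^2=2$, on which $g$ acts by $-1$ and $1$. By [Z], it defines a
formal $2$-divisible group over $R$ with an involution and with Lie
algebra $M'/eM$. Its reduction is the $2$-divisible group of
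$J\times J$, where $J$ is the elliptic curve over $\F_4$ with Frobenius
endomorphism $2$.

By the Serre-Tate theorem ([K] Theorem 1.2.1), $J\times J$ and the
involution $(-1,1)$ lift to an abelian scheme over $R$ on whose Lie
algebra the involution is trivial. Let $X$ be the dual abelian scheme.
Then $H^*(X,\cO_X)$ is the exterior algebra on this Lie algebra, so it
is free with trivial action. The maps $H^i(X,W_r\cO_X)\to H^i(X,\cO_X)$
are surjective: this is clear for $i=0,2$, and for $i=1$ it follows from
the smoothness of ${\rm Pic}^0_{X/R}$. But $J$ has $9$ points over
$\F_{16}$. So $X_0$ has $81$ points over that field, while
$X_0/G={\bf P}^1\times J$ has $153$. The difference is not divisible by
$16$. This completes the proof of Theorem 0.6.

\bigskip
\head{References.}

\medskip\noindent [AM] M. Artin and B. Mazur, {\it Formal Groups Arising
from Algebraic Varieties}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977),
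87-131.

\medskip\noindent [BBE] P. Berthelot, S. Bloch and H. Esnault, {\it On
Witt Vector Cohomology for Singular Varieties}, Compositio Math. 143
(2007), 363-392.

\medskip\noindent [BER] P. Berthelot, H. Esnault and K. R\"ulling, {\it
Rational Points over Finite Fields for Regular Models of Algebraic
Varieties of Hodge Type $\geq1$}, Ann. of Math. 176 (2012), 413-508.

\medskip\noindent [BMS] B. Bhatt, M. Morrow and P. Scholze, {\it
Topological Hochschild Homology and Integral $p$-adic Hodge Theory},
Publ. Math. IHES 129 (2019), 199-310.

\medskip\noindent [BO] P. Berthelot and A. Ogus, {\it Notes on
Crystalline Cohomology}, Princeton University Press 1978.

\medskip\noindent [C] A. Chatzistamatiou, {\it First Coniveau Notch of
the Dwork Family and Its Mirror}, Math. Res. Lett. 16 (2009), 563-575.

\medskip\noindent [DI] P. Deligne and L. Illusie, {\it Rel\`evements
Modulo $p^2$ et D\'ecomposition du Complexe de de Rham}, Invent. Math.
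89 (1987), 247-270.

\medskip\noindent [FL] J.-M. Fontaine and G. Laffaille, {\it
Construction de Repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm.
Sup. 15 (1982), 547-608.

\medskip\noindent [FW] L. Fu and D. Wan, {\it Mirror Congruence for
Rational Points on Calabi-Yau Varieties}, arXiv:math/0503703.

\medskip\noindent [J] J. Jang, {\it A Lifting of an Automorphism of a K3
Surface over Odd Characteristic}, arXiv:1407.5708.

\medskip\noindent [K] N. Katz, {\it Serre-Tate Local Moduli}, in
Surfaces Alg\'ebriques, Lecture Notes in Mathematics 868,
Springer-Verlag 1981, 138-202.

\medskip\noindent [KM] N. Katz and W. Messing, {\it Some Consequences of
the Riemann Hypothesis for Varieties over Finite Fields}, Invent. Math.
23 (1974), 73-77.

\medskip\noindent [L] E. Lau, {\it Frames and Finite Group Schemes over
Complete Regular Local Rings}, Doc. Math. 15 (2010), 545-569.

\medskip\noindent [P] A. Petrov, {\it Non-decomposability of the de Rham
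Complex and Non-semisimplicity of the Sen Operator}, arXiv:2302.11389.

\medskip\noindent [W] D. Wan, {\it Mirror Symmetry for Zeta Functions},
arXiv:math/0411464.

\medskip\noindent [Z] T. Zink, {\it The Display of a Formal
$p$-divisible Group}, Ast\'erisque 278 (2002), 127-248.

\end{document}
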